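\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem{Remark}{Remark}
\newcommand{\eot}{\ $\square$}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\tP}{\tilde P}
\newcommand{\tE}{\tilde E}

\begin{document}

\title{On the Exact Rate of Channel Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every binary-input discrete memoryless channel $W$ and every rate $R$ with $0<R<I(W)<1$, the block error probability of polar coding under successive cancellation decoding at length $N=2^n$ is shown to satisfy $\log_2(1/P_e)=(1+o(1))\,\kappa(y)\,2^{y}$. Here $y=\frac{n+1}{2}+\frac{\sqrt n}{2}Q^{-1}(R/I(W))$, and $\kappa$ is a continuous periodic function that depends only on $W$ and is never constant. A second formula gives $\log_2(N/P_e)$ within a constant factor, uniformly over all lengths and rates. It yields the exact trade-off between the exponents of the error probability and of the gap to capacity.
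\end{abstract}

\section{Introduction}

Polar codes \cite{Arikan} achieve the symmetric capacity of binary-input channels, and Ar{\i}kan and Telatar \cite{AT} showed that their error probability at length $N$ is roughly $2^{-\sqrt N}$. Our purpose is to find the exponent itself: within a factor $1+o(1)$ at fixed rates, and within a constant factor when the rate varies freely with $N$. We first fix the notation.

Let $W$ be a binary-input discrete memoryless channel (B-DMC), not necessarily symmetric. Write $I(W)$ for its symmetric capacity, and put
\[
Z(W)=\sum_y\sqrt{W(y|0)W(y|1)},\qquad \Er(W)=\frac12\sum_y\min_x W(y|x).
\]
These are the Bhattacharyya parameter and the probability of a maximum-likelihood (ML) error on one uniform bit. They obey
\begin{equation}\label{eq:IZ}
I+Z\ge1,\qquad I^2+Z^2\le1,\qquad Z^2/4\le\Er\le Z/2 .
\end{equation}
Throughout we assume $0<I(W)<1$, or equivalently $0<Z(W)<1$. Logarithms written $\log$ have base 2, $\Hb$ is the binary entropy function, and $Q$ is the standard Gaussian tail function. The letters $c,C,K$ denote positive constants that may depend on $W$.

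\subsection{The channel transform}

From $W$ one forms the two channels
\[
W^-(y_1y_2|x_1)=\sum_{x_2}\tfrac12W(y_1|x_1\oplus x_2)W(y_2|x_2),\qquad
W^+(y_1y_2x_1|x_2)=\tfrac12W(y_1|x_1\oplus x_2)W(y_2|x_2).
\]
Writing $I^\pm=I(W^\pm)$, and similarly for other parameters, we have
\begin{gather}
I^-+I^+=2I,\qquad I^2\le I^-\le I,\qquad \Er^-=2\Er(1-\Er),\label{eq:I}\\
Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le 2Z-Z^2 .\label{eq:Z}
\end{gather}
For symmetric channels, \eqref{eq:IZ}--\eqref{eq:Z} are standard; see \cite{Arikan} and \cite[Ch.~4]{RU}. They extend to all B-DMCs as follows. For a uniform input, let $\Delta$ be the absolute difference between the two posterior probabilities, and let $\zeta=\sqrt{1-\Delta^2}$. Then $I=1-E[\Hb(\frac{1-\Delta}2)]$, $Z=E[\zeta]$ and $\Er=E[\frac{1-\Delta}{2}]$. In terms of two independent copies,
\begin{equation}\label{eq:zeta}
\zeta^-=\sqrt{\zeta_1^2+\zeta_2^2-\zeta_1^2\zeta_2^2},\qquad
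\zeta^+=\frac{\zeta_1\zeta_2}{1\pm\Delta_1\Delta_2}\ \text{ with probability }\frac{1\pm\Delta_1\Delta_2}{2}.
\end{equation}
So only the law of $\Delta$ matters, and each such law is realized by a mixture of binary symmetric channels.

\subsection{Polarization process}

Let $B_1,B_2,\ldots$ be independent fair bits, with natural filtration $\{\mathcal F_n\}$. Starting from $W_0=W$, put $W_n=W_{n-1}^+$ if $B_n=1$ (a \emph{plus step}) and $W_n=W_{n-1}^-$ if $B_n=0$ (a \emph{minus step}). Let $I_n=I(W_n)$ and $Z_n=Z(W_n)$. The martingale $I_n$ converges a.s.\ to a 0-1 valued limit $I_\infty$, and $Z_n\to1-I_\infty$ \cite{Arikan}.

Let $S_n=B_1+\cdots+B_n$. Let $T_k$ be the time of the $k$th plus step, with $T_0=0$. Thus $\{T_k>n\}=\{S_n<k\}$, and
\[
E[\xi^{T_k}]=\gamma(\xi)^k,\qquad\text{where }\gamma(\xi):=\frac{\xi}{2-\xi},\quad 0<\xi<2 .
\]
The amount of the channel that is still unpolarized at time $m$ will be measured by
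\[
a_m:=E[I_m(1-I_m)] ,
\]
which decreases to 0. We define a \emph{delay} $\Theta$, independent of $\{B_n\}$, and two constants by
\begin{equation}\label{eq:Theta}
P(\Theta>m)=\frac{a_m}{a_0}\quad(m\ge0),\qquad \lambda:=\limsup_{m\to\infty}a_m^{1/m},\qquad \beta^*:=1-\frac1{2\lambda}.
\end{equation}
Lemma~\ref{lem:a} below gives $\frac34\le\lambda<1$, so that $\frac13\le\beta^*<\frac12$. The number $1/\log(1/\lambda)$ plays the role of the \emph{scaling exponent} studied in \cite{HAU,MHU,WLVG}. We use none of the numerical bounds obtained there.

\subsection{Polar coding}

A polar code of length $N=2^n$ and rate $R\in(0,1]$ is specified by a set $\mathcal A$ of $\lceil NR\rceil$ among the $N$ realizations $W_N^{(i)}$ of $W_n$. As in \cite{Arikan}, the data bits and the frozen bits are independent and uniform, and the decoder knows the frozen bits. (On a symmetric channel their values are immaterial.) Successive cancellation decoding fails exactly when one of the genie-aided bit decisions in $\mathcal A$ is wrong. Its block error probability therefore lies between
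\begin{equation}\label{eq:SC}
\max_{i\in\mathcal A}\Er(W_N^{(i)})\qquad\text{and}\qquad\sum_{i\in\mathcal A}Z(W_N^{(i)}).
\end{equation}
We write $P_e(N,R)$ for the minimum of this probability over all choices of $\mathcal A$.

The main theorem of \cite{AT} states that $P_e(N,R)=o(2^{-N^\beta})$ for all fixed $R<I(W)$ and $\beta<\frac12$, and that paper asks for the dependence on $R$. The sharpest earlier answer known to us is due to Hassani, Mori, Tanaka and Urbanke \cite{HMTU}, who proved for symmetric channels that
\begin{equation}\label{eq:HMTU}
\log\log\frac1{P_e(N,R)}=\frac n2+\frac{\sqrt n}2\,Q^{-1}\Bigl(\frac R{I(W)}\Bigr)+o(\sqrt n).
\end{equation}
This leaves $\log(1/P_e)$ undetermined by a factor $2^{o(\sqrt n)}$.

Rates that approach capacity were treated in \cite{GX,MHU}, and then by Wang and Duursma \cite{WD,Wang}. The latter showed that error probability $2^{-N^\beta}$ and gap to capacity $N^{-\rho}$ can be had together when $(\beta,\rho)$ lies below the convex envelope of the curve $1-\Hb(\beta)$ and the point $(0,1/\mu)$, where $\mu$ is an upper bound on the scaling exponent. We are not aware of a matching converse in the literature.

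\subsection{Summary of results}

Our first theorem replaces the $o(\sqrt n)$ in \eqref{eq:HMTU} by an identified bounded term plus $o(1)$.

\begin{Theorem}\label{thm:fixed}
There is a continuous function $\kappa:\mathbb R\to(0,\infty)$ of period 1, depending only on $W$, such that for every fixed $R\in(0,I(W))$,
\begin{equation}\label{eq:fixed}
\log\frac1{P_e(N,R)}=(1+o(1))\,\kappa(y)\,2^{y},\qquad y=\frac{n+1}2+\frac{\sqrt n}2\,Q^{-1}\Bigl(\frac R{I(W)}\Bigr).
\end{equation}
There is no channel for which $\kappa$ is constant.\eot
\end{Theorem}

\begin{Remark}
The function is given by $\kappa(y)2^y=2^{F^{-1}(y)}$, where $F$ is strictly increasing and, at its continuity points,
\[
F(s)=\lim_{j\to\infty}\Bigl(\frac1{2I(W)}\sum_{m\ge0}E\bigl[I_m;\ Z_m>2^{-2^{j+s}}\bigr]-j\Bigr)
\]
with $j$ running through the integers. If $R\ne I(W)/2$, the values of $y$ in \eqref{eq:fixed} are dense modulo 1. In that case $2^{-y}\log(1/P_e)$ has no limit.
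\end{Remark}

A formula of the same kind holds for varying rates, with a binomial quantile in place of the Gaussian one. For $0<R<I(W)$, define $y(n,R)=k+u$, with $k$ an integer and $0\le u<1$, by
\begin{equation}\label{eq:y}
P(S_n<k)+u\,P(S_n=k)=1-R/I(W).
\end{equation}

\begin{Theorem}\label{thm:varying}
For each $\beta\in(\beta^*,1)$ there is a continuous function $\kappa_\beta:\mathbb R\to(0,\infty)$ of period 1 with the following property. If $0<R_n<I(W)$ and $y_n=y(n,R_n)$ satisfies $y_n/n\to\beta$, then
\[
\log\frac1{P_e(N,R_n)}=(1+o(1))\,\kappa_\beta(y_n)\,2^{y_n}.
\]
\eot
\end{Theorem}

The case $\beta>\frac12$ concerns rates $N^{-(1-\Hb(\beta))+o(1)}$, and the case $\beta<\frac12$ concerns gaps to capacity of that size. Below $\beta^*$ the binomial quantile must be corrected by the delay $\Theta$. With this correction, a single formula covers every rate. Let $\tau(n,R)$ be the largest integer $k\ge0$ such that
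\[
I(W)\,P(\Theta+T_k\le n)\ge R,
\]
and put $\tau(n,R)=0$ if there is none.

\begin{Theorem}\label{thm:all}
There are constants $c,C>0$, depending only on $W$, such that for all $n\ge1$ and all $R\in(0,1]$,
\[
c\,\bigl(n+2^{\tau(n,R)}\bigr)\le\log\frac N{P_e(N,R)}\le C\,\bigl(n+2^{\tau(n,R)}\bigr).
\]
\eot
\end{Theorem}

\begin{Corollary}\label{cor:md}
Fix $\beta\in(0,\frac12)$ and let $R_n^*=\sup\{R:P_e(N,R)\le2^{-N^\beta}\}$. Then
\[
\liminf_{n\to\infty}\frac1n\log\frac1{I(W)-R_n^*}=
\begin{cases}\log(1/\lambda)+\beta\log(2\lambda-1)&\text{if }\beta\le\beta^*,\\ 1-\Hb(\beta)&\text{if }\beta\ge\beta^*.\end{cases}
\]
\eot
\end{Corollary}

The right side is the convex envelope of Wang and Duursma, drawn from the channel's own exponent $\log(1/\lambda)$. So their trade-off is exact for every channel. Since the right side is smaller than $1-\Hb(\beta)$ for $0<\beta<\beta^*$, the threshold $\beta^*$ in Theorem~\ref{thm:varying} cannot be lowered.

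The picture behind all of these results, in which one waits for $Z_n$ to become small and then counts squarings, comes from \cite{AT,HMTU,WD}. We make it precise by showing that the distribution function of $\log\log(1/Z_n)$, conditioned on $Z_n\to0$, obeys Pascal's recursion up to summable errors. Section~\ref{sec:restate} reduces the coding theorems to two statements about this distribution function. The first is proved in Sections~\ref{sec:delay}--\ref{sec:direct} and the second in Section~\ref{sec:exact}. Section~\ref{sec:open} lists what remains open.

\section{Problem restatement}\label{sec:restate}

Put $L_n=\log(1/Z_n)\in(0,\infty)$ and $X_n=\log L_n$. By \eqref{eq:Z}, a plus step doubles $L_n$, and a minus step lowers it by an amount in $[0,1]$. Let $t(n,R)$ be the largest $t$ with $P(X_n\ge t)\ge R$. Then $z(n,R):=2^{-2^{t(n,R)}}$ is the $\lceil NR\rceil$th smallest of the numbers $Z(W_N^{(i)})$.

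\subsection{A reduction to quantiles}

The bound $\Er\ge Z^2/4$ loses a factor 2 in the exponent, which is too much for our purpose. For synthesized channels it can be improved.

\begin{Lemma}\label{lem:EZ}
Every realization of $W_n$ satisfies $\Er(W_n)\ge cZ_n/N$.
\end{Lemma}
\begin{IEEEproof}
Let $V$ be a channel with $Z=Z(V)\in(0,1)$. Draw $y$ from the distribution $\sqrt{V(y|0)V(y|1)}/Z$, and put $\ell=\ln(V(y|0)/V(y|1))$. Let $\ell_1,\ell_2$ be independent copies of $\ell$. Keeping only the outputs of $V^+$ with $x_1=1$ gives
\[
\Er(V^+)\ge\tfrac14Z^2\,E\bigl[e^{-|\ell_1-\ell_2|/2}\bigr].
\]
Since $E[e^{|\ell|/2}]\le2/Z$, we have $|\ell|\le2\ln(4/Z)$ with probability at least $\frac12$. Split this range into $M=\lceil2\ln(4/Z)\rceil$ intervals of length at most 2. By the Cauchy--Schwarz inequality, $\ell_1$ and $\ell_2$ lie in the same interval with probability at least $1/(4M)$. Hence
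\[
\frac{\Er(V^+)}{Z(V^+)}\ge\frac1{16eM}\ge\frac1{16e\,\bigl(4+\log(1/Z(V^+))\bigr)}.
\]
As $L_m\le NL_0$ for $m\le n$, the ratio $\Er/Z$ is at least $c/N$ just after each plus step, and also at time 0. A minus step cannot lower this ratio, because $\Er^-=2\Er(1-\Er)$, $Z^-\le2Z(1-Z/2)$ and $\Er\le Z/2$.
\end{IEEEproof}

With \eqref{eq:SC} we obtain $c\,z(n,R)/N\le P_e(N,R)\le Nz(n,R)$, and so
\begin{equation}\label{eq:quantile}
\Bigl|\log\frac1{P_e(N,R)}-2^{t(n,R)}\Bigr|\le n+K .
\end{equation}

\subsection{The conditioned process}

Let $\tP=P(\,\cdot\mid I_\infty=1)$, with expectation $\tE$. For $A\in\mathcal F_n$ we have $\tP(A)=E[I_n;A]/I(W)$. Hence $\tP(B_{n+1}=0\mid\mathcal F_n)=I(W_n^-)/(2I_n)$, and \eqref{eq:IZ} and \eqref{eq:I} give
\begin{equation}\label{eq:bias}
\frac12\le\tP(B_{n+1}=1\mid\mathcal F_n)\le\frac{1+Z_n}2 .
\end{equation}
Our object of study is
\[
\Phi_n(t):=\tP(X_n<t).
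\]
Since $I_n\ge1-2^{-2^t}$ on $\{X_n\ge t\}$,
\begin{equation}\label{eq:transfer}
(1-2^{-2^t})\,P(X_n\ge t)\le I(W)\bigl(1-\Phi_n(t)\bigr)\le P(X_n\ge t).
\end{equation}
The results of the Introduction will follow from the next two theorems.

\begin{Theorem}\label{thm:sandwich}
There is an integer $C\ge1$ such that, for all $n\ge0$ and all integers $k\ge C$,
\begin{equation}\label{eq:direct}
\Phi_n(k)\le P(\Theta+T_{k+C}>n)
\end{equation}
and, conversely,
\begin{equation}\label{eq:converse}
\Phi_n(k)\ge P(\Theta+T_{k-C}>n).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:local}
Let $\beta\in(\beta^*,1)$, $x=2(1-\beta)$ and $g=\gamma(x)=(1-\beta)/\beta$. There is a strictly increasing function $F_\beta:\mathbb R\to\mathbb R$ satisfying
\begin{equation}\label{eq:functional}
F_\beta(s+1)=1+gF_\beta(s)
\end{equation}
such that the following hold at each of its continuity points $s$. For integers $k=k_n$ with $k/n\to\beta$,
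\begin{equation}\label{eq:local}
\Phi_n(k+s)=P(S_n<k)+\bigl(F_\beta(s)+o(1)\bigr)P(S_n=k),
\end{equation}
and, with $j$ running through the integers,
\begin{equation}\label{eq:series}
F_\beta(s)=\beta\lim_{j\to\infty}g^{-j}\sum_{m\ge0}x^m\bigl[\Phi_m(j+s)-P(S_m<j)\bigr].
\end{equation}
Moreover, $F_{1/2}(s)-s$ is not constant.
\end{Theorem}

\subsection{Derivation of the coding theorems}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:all}]
Write $t=t(n,R)$ and $\tau=\tau(n,R)$. By \eqref{eq:quantile} and $P_e\le1$, the quantity $\log(N/P_e)$ is within a constant factor of $n+2^t$. It remains to compare $t$ with $\tau$. Let $C$ be as in Theorem~\ref{thm:sandwich}.

If $\tau\ge2C$, then \eqref{eq:transfer} and \eqref{eq:direct} give $P(X_n\ge\tau-C)\ge R$, so $t\ge\tau-C$. If $\tau<2C$, then $2^\tau$ is bounded. In both cases $2^\tau\le K(n+2^t)$.

For the other direction let $k=\lfloor t\rfloor$. We may assume $k>C$ and $2^k\ge n$, since otherwise $2^t\le Kn$. Then \eqref{eq:transfer} and \eqref{eq:converse} give
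\[
(1-2^{-n})R\le I(W)P(\Theta+T_{k-C}\le n)\le(1-2^{-n})\,I(W)P(\Theta+T_{k-C-1}\le n).
\]
The last step holds because $T_{k-C}-T_{k-C-1}$ is independent of $\Theta+T_{k-C-1}$ and exceeds $n$ with probability $2^{-n}$. Thus $\tau\ge k-C-1$.
\end{IEEEproof}

\begin{Remark}
Theorem~\ref{thm:all} also holds for ML decoding of the code whose set $\mathcal A$ consists of the channels with the smallest Bhattacharyya parameters. As in \cite{HMTU}, we look for a generator row of low weight. Let $j\in\{0,\ldots,n\}$ be least with $2^jL_0>2^t+n$, and let $j=n$ if there is no such integer. The channel reached by $j$ plus steps followed by $n-j$ minus steps belongs to $\mathcal A$, and its row has weight $2^j$. If all other bits are revealed, the decoder faces a channel equivalent to the one obtained from $W$ by $j$ plus steps. Since $2^jL_0\le L_0+2(2^t+n)$, Lemma~\ref{lem:EZ} bounds the ML error probability below by $c\,z(n,R)^2/N^3$. It is at most $Nz(n,R)$, so the proof above applies.
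\end{Remark}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:md}]
By Theorem~\ref{thm:all}, for large $n$ the ratio $(I(W)-R_n^*)/I(W)$ lies between two probabilities of the form $P(\Theta+T_k>n)$ with $k=\beta n+O(1)$. For $1\le\xi<1/\lambda$,
\[
P(\Theta+T_k>n)\le E[\xi^\Theta]\,\gamma(\xi)^k\,\xi^{-n},\qquad E[\xi^\Theta]<\infty .
\]
Take $\xi=2(1-\beta)$ if $\beta>\beta^*$, and let $\xi\uparrow1/\lambda$ otherwise. This shows that the $\liminf$ is at least the stated value.

For $\beta\ge\beta^*$ the reverse inequality follows from $P(T_k>n)=P(S_n<k)=2^{-n(1-\Hb(\beta))+o(n)}$. For $\beta<\beta^*$, let $m\to\infty$ along a sequence on which $a_m^{1/m}\to\lambda$, and put $n=\lceil m/(1-\beta/\beta^*)\rceil$. Then $k/(n-m)\to\beta^*$. The lower bound $P(\Theta>m)P(S_{n-m}<k)$ decays with exponent
\[
(1-\beta/\beta^*)\log(1/\lambda)+(\beta/\beta^*)\bigl(1-\Hb(\beta^*)\bigr).
\]
This is affine in $\beta$ and agrees with the stated expression at $0$ and at $\beta^*$, so the two are equal.
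\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:varying}]
Write $F=F_\beta$. By \eqref{eq:functional}, $F(i+1)-F(i)=g^i(F(1)-F(0))$ for $i\in\mathbb Z$. So the limits of $F$ at $-\infty$ and $+\infty$ are
\[
\Bigl(\frac1{1-g},\,+\infty\Bigr)\text{ if }g>1,\qquad(-\infty,+\infty)\text{ if }g=1,\qquad\Bigl(-\infty,\,\frac1{1-g}\Bigr)\text{ if }g<1 .
\]
In each case $F^{-1}(u):=\sup\{s:F(s)\le u\}$ is finite on $[0,1]$. It is continuous because $F$ is strictly increasing, and $F^{-1}(1)=F^{-1}(0)+1$ by \eqref{eq:functional}. Hence
\[
\kappa_\beta(k+u):=2^{F^{-1}(u)-u}\qquad(k\in\mathbb Z,\ 0\le u<1)
\]
is continuous and has period 1.

Let $y_n=k+u_n$ as in \eqref{eq:y}. Passing to a subsequence, we may assume $u_n\to u\in[0,1]$. Choose continuity points $s<F^{-1}(u)<s'$ of $F$, so that $F(s)<u<F(s')$. By \eqref{eq:local} and $P(S_n=k)\ge2^{-n}$, there is an $\epsilon>0$ such that for large $n$
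\[
I(W)\bigl(1-\Phi_n(k+s)\bigr)\ge R_n,\qquad I(W)\bigl(1-\Phi_n(k+s')\bigr)\le R_n-\epsilon2^{-n}.
\]
Since $2^{-2^{k+s'}}=o(2^{-n})$, \eqref{eq:transfer} gives $k+s\le t(n,R_n)<k+s'$. Thus $t(n,R_n)=k+F^{-1}(u_n)+o(1)$, and \eqref{eq:quantile} completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:fixed}]
As a function of $y=k+u$, the left side of \eqref{eq:y} is the distribution function of $S_n+U$, where $U$ is independent and uniform on $[0,1]$. By the Edgeworth expansion for lattice variables \cite[Ch.~XVI.4]{Feller}, it equals $1-Q((2y-n-1)/\sqrt n)+o(n^{-1/2})$ uniformly in $y$; the third cumulant vanishes here. So $y(n,R)$ differs by $o(1)$ from the $y$ in \eqref{eq:fixed}, and Theorem~\ref{thm:varying} applies with $\kappa=\kappa_{1/2}$. If $\kappa$ were constant, then $F_{1/2}^{-1}(u)-u$ would be constant. So would $F_{1/2}(s)-s$, contrary to Theorem~\ref{thm:local}.
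\end{IEEEproof}

\section{The delay}\label{sec:delay}

The sequence $\{a_m\}$ is not known explicitly, but it has enough regularity for our needs. The test functions below are variants of the one in Hajek's lemma in \cite{AT}; see also \cite{HAU,MHU}.

\begin{Lemma}\label{lem:a}
There are $\lambda_1<1$, a constant $K$, and an integer $b\ge1$ with $b>X_0$, such that for all $m,j\ge0$:
\begin{enumerate}
\item[(i)] $(3/4)^ja_m\le a_{m+j}\le K\lambda_1^ja_m$;
\item[(ii)] $E[I_mZ_m^{1/4}]\le Ka_m$;
\item[(iii)] $\Phi_m(b)\ge a_m/2$.
\end{enumerate}
\end{Lemma}
\begin{IEEEproof}
Let $h_m=I_m(1-I_m)\le\frac14$. By \eqref{eq:I}, $|I_{m+1}-I_m|\le h_m$. Hence $E[h_{m+1}\mid\mathcal F_m]\ge h_m-h_m^2\ge\frac34h_m$, which gives the first inequality in (i).

For $\alpha\in\{\frac14,\frac12\}$ let $V_m=(Z_m(1-Z_m^2))^\alpha$ and $v_m=E[V_m]$. By \eqref{eq:IZ}, $h_m\le Z_m\sqrt{1-Z_m^2}\le V_m$. From \eqref{eq:Z} we get $1-(Z^-)^2\le(1-Z^2)^2$, and therefore $E[V_{m+1}\mid\mathcal F_m]\le f(Z_m)V_m$, where
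\[
f(z)=\tfrac12\bigl(z(1+z^2)\bigr)^\alpha+\tfrac12\bigl((2-z)(1-z^2)\bigr)^\alpha .
\]
The two bases have mean $1-z^2(1-z)$, so concavity gives $f<1$ on $(0,1)$. Also $f(0)=f(1)=2^{\alpha-1}<0.72$. Thus $\lambda_1:=\max_{[0,1]}f<1$, and $v_{m+1}\le\lambda_1v_m$.

Choose $\delta>0$ so that $f\le0.72$ outside $[\delta,1-\delta]$. When $Z_m\in[\delta,1-\delta]$, \eqref{eq:IZ} bounds $h_m$ away from 0. Hence $v_{m+1}\le0.72\,v_m+K'a_m$ for some $K'$. Dividing by $a_{m+1}\ge\frac34a_m$ gives
\[
\frac{v_{m+1}}{a_{m+1}}\le0.96\,\frac{v_m}{a_m}+\frac43K' .
\]
It follows that $a_m\le v_m\le Ka_m$, which yields the second inequality in (i).

For (ii), take $\alpha=\frac14$ and note that $I_mZ_m^{1/4}\le V_m$. For (iii), take $\alpha=\frac12$, so that $h_m\le\sqrt{Z_m}\,V_m$. Then $E[h_m;X_m\ge b]\le2^{-2^{b-1}}Ka_m\le a_m/2$ for large $b$. Hence $\Phi_m(b)\ge E[h_m;X_m<b]\ge a_m/2$.
\end{IEEEproof}

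We write $A\preceq A'$ if $P(A>m)\le P(A'>m)$ for all $m$. The next lemma says that a light-tailed addition to the delay costs only a constant shift.

\begin{Lemma}\label{lem:absorb}
Let $\Theta',\Theta'',D$ take nonnegative integer values, with $D$ independent of $\Theta'$. Suppose that $P(\Theta'>m)\le Ka_m$ and $P(\Theta''>m)\ge ca_m$ for all $m\ge0$, and that $E[(4/3)^D]<\infty$. Then $\Theta'+D\preceq\Theta''+C_1$ for some integer $C_1\ge0$.
\end{Lemma}
\begin{IEEEproof}
We may assume $K\ge1/a_0$. Then Lemma~\ref{lem:a}(i) gives $P(\Theta'>m-d)\le K(4/3)^da_m$ for all $d\ge0$, including $d>m$. Hence $P(\Theta'+D>m)\le K_1a_m$ for some $K_1$. By Lemma~\ref{lem:a}(i) again, if $C_1$ is large then $K_1a_m\le ca_{m-C_1}\le P(\Theta''+C_1>m)$ for all $m\ge C_1$. For $m<C_1$ the last probability is 1.
\end{IEEEproof}

Let $G(p)$ denote a geometric variable on $\{1,2,\ldots\}$ with success probability $p$. In sums, the terms are always independent.

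\begin{Observation}\label{obs:geom}\mbox{}
\begin{enumerate}
\item[(i)] Let $A$ take nonnegative integer values, and for $k\ge k_0$ let $u_n(k)=P(A+\sum_{j=k_0+1}^kG(p_j)>n)$. Then for $k>k_0$ we have $u_0(k)=1$ and
\[
u_{n+1}(k)=p_ku_n(k-1)+(1-p_k)u_n(k).
\]
\item[(ii)] If $p'\le p$, then $G(p')$ has the law of $G(p)+D$, where $D$ equals $0$ with probability $p'/p$ and is otherwise a copy of $G(p')$.
\end{enumerate}
\end{Observation}

For (i), condition on the first trial of $G(p_k)$. For (ii), discard each success of a $p$-coin with probability $1-p'/p$.

\section{Proof of the converse part}\label{sec:converse}

We prove \eqref{eq:converse}. Let $b$ be as in Lemma~\ref{lem:a}, and let $k>b$. If $X_n<k-1$, then $X_{n+1}<k$. If $k-1\le X_n<k$, then $X_{n+1}<k$ after a minus step. By \eqref{eq:bias}, that step has conditional $\tP$-probability at least $(1-\delta_k)/2$, where $\delta_k=2^{-2^{k-1}}$. With $p_k=(1+\delta_k)/2$, this gives
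\[
\Phi_{n+1}(k)\ge p_k\Phi_n(k-1)+(1-p_k)\Phi_n(k).
\]
Also $\Phi_0(k)=1$ and $\Phi_n(b)\ge a_n/2$. Let $\Theta''\ge0$ be an integer-valued variable with $P(\Theta''>n)=a_n/2$. Induction on $n$ and Observation~\ref{obs:geom}(i) give
\begin{equation}\label{eq:conv1}
\Phi_n(k)\ge P(\Theta''+\Sigma_k>n),\qquad\Sigma_k:=\sum_{j=b+1}^kG(p_j).
\end{equation}

By Observation~\ref{obs:geom}(ii), $G(\frac12)$ has the law of $G(p_j)+D_j$, where $D_j\ne0$ with probability at most $\delta_j$. Since $E[(4/3)^{G(1/2)}]=2$, the sum $D=\sum_{j>b}D_j$ satisfies $E[(4/3)^D]\le\prod_j(1+\delta_j)<\infty$. Lemma~\ref{lem:absorb} now gives
\[
\Theta+T_{k-b}\preceq\Theta+D+\Sigma_k\preceq\Theta''+C_1+\Sigma_k ,
\]
with $C_1$ independent of $k$. For $k\ge b+C_1$ we have $T_{k-b}\ge T_{k-b-C_1}+C_1$, so $\Theta+T_{k-b-C_1}\preceq\Theta''+\Sigma_k$. Together with \eqref{eq:conv1}, this proves \eqref{eq:converse} for any $C\ge b+C_1$.

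\section{Proof of the direct part}\label{sec:direct}

We prove \eqref{eq:direct}. A minus step can carry $X_n$ downward across a level, and to control this we soften the indicator in $\Phi_n$. Let $\varphi(u)=\min\{1,2^{1-u}\}$ and
\[
U_n(k):=\tE\bigl[\varphi(2^{-k}L_n)\bigr]\ge\Phi_n(k).
\]
For $k\ge3$ put $\epsilon_k=2^{1-k}$. We claim that for all $u>0$,
\begin{equation}\label{eq:soft}
\varphi(u-2^{-k})-\varphi(u)\le\epsilon_k\bigl(\varphi(u)-\varphi(2u)\bigr).
\end{equation}
For $u\le1$ the left side is 0. For $u>1$ it is at most $(2^{2^{-k}}-1)\varphi(u)\le2^{-k}\varphi(u)$, while $\varphi(2u)\le\varphi(u)/2$. This proves the claim.

Now let $u=2^{-k}L_n$. A plus step turns $u$ into $2u$, and a minus step turns it into a number in $[u-2^{-k},u]$. The function $\varphi$ is nonincreasing, and the plus step has conditional probability at least $\frac12$ by \eqref{eq:bias}. Hence
\[
\tE\bigl[\varphi(2^{-k}L_{n+1})\mid\mathcal F_n\bigr]\le\tfrac12\varphi(2u)+\tfrac12\varphi(u-2^{-k}).
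\]
Using \eqref{eq:soft} and taking expectations, we obtain, now with $p_k=(1-\epsilon_k)/2$,
\[
U_{n+1}(k)\le p_kU_n(k-1)+(1-p_k)U_n(k),\qquad k\ge3 .
\]
At the bottom level, $U_n(2)\le2\tE[Z_n^{1/4}]\le K_2a_n$ for some $K_2$, by Lemma~\ref{lem:a}(ii). Let $\Theta'\ge0$ be an integer-valued variable with $P(\Theta'>n)=\min\{1,K_2a_n\}$. Induction on $n$ gives
\[
\Phi_n(k)\le U_n(k)\le P\Bigl(\Theta'+\sum_{j=3}^kG(p_j)>n\Bigr).
\]

By Observation~\ref{obs:geom}(ii), $G(p_j)$ has the law of $G(\frac12)+D_j$, where $D_j\ne0$ with probability $\epsilon_j$. Since $p_j\ge\frac38$, we have $E[(4/3)^{G(p_j)}]\le3$. So $D=\sum_{j\ge3}D_j$ satisfies $E[(4/3)^D]\le\prod_j(1+2\epsilon_j)<\infty$. By Lemma~\ref{lem:absorb},
\[
\Theta'+\sum_{j=3}^kG(p_j)\preceq\Theta'+D+T_{k-2}\preceq\Theta+C_1+T_{k-2}\preceq\Theta+T_{k+C_1}.
\]
This proves \eqref{eq:direct} and completes the proof of Theorem~\ref{thm:sandwich}.

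\section{Proof of the exact asymptotics}\label{sec:exact}

We now prove Theorem~\ref{thm:local} in four steps. We solve Pascal's recursion with its error term, pass to the limit, show that the limit is strictly increasing, and show that it oscillates.

Fix $\beta\in(\beta^*,1)$, so that $0<x<1/\lambda\le\frac43$. Choose $0<x_1<x<x_2<1/\lambda$ with $\gamma(x_2)\le\frac32\gamma(x_1)$. We write $P_\beta$ for the law under which the $B_n$ are independent with mean $\beta$. A path of length $m$ with $j$ plus steps then has probability
\begin{equation}\label{eq:tilt}
\beta^j(1-\beta)^{m-j}=2^{-m}x^mg^{-j}.
\end{equation}

\subsection{A perturbed Pascal recursion}

Fix $s\in\mathbb R$ and $\eta\in(0,1]$. Constants may now also depend on $\beta$, $s$ and $\eta$. Let $\chi$ be the continuous function that equals 1 on $(-\infty,0]$, equals 0 on $[\eta,\infty)$, and is linear in between. Put $\Phi_m^\eta(t)=\tE[\chi(X_m-t)]$, so that
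\begin{equation}\label{eq:smooth}
\Phi_m(t)\le\Phi^\eta_m(t)\le\Phi_m(t+\eta).
\end{equation}
Define $d_m(j)=\Phi_m^\eta(j+s)-P(S_m<j)$, and define $r_m(j)$ by
\begin{equation}\label{eq:pascal}
d_{m+1}(j)=\tfrac12d_m(j)+\tfrac12d_m(j-1)+r_m(j).
\end{equation}

\begin{Lemma}\label{lem:r}
For all large $j$, we have $d_0(j)=0$, $\sum_mx_2^m|d_m(j)|<\infty$, and
\[
\sum_mx_2^m|r_m(j)|\le K2^{-j}\gamma(x_2)^j .
\]
\end{Lemma}
\begin{IEEEproof}
The first claim is clear. The second follows from \eqref{eq:direct}, \eqref{eq:smooth} and $E[x_2^{\Theta+T_k}]<\infty$.

For the third, let $t=j+s\ge2$. Write $X=X_m$ and $p=\tP(B_{m+1}=1\mid\mathcal F_m)$, and let $X^-$ be the value of $X_{m+1}$ after a minus step. The probabilities $P(S_m<j)$ satisfy \eqref{eq:pascal} with no error term. Therefore
\[
r_m(j)=\tE\Bigl[(p-\tfrac12)\bigl(\chi(X+1-t)-\chi(X-t)\bigr)+(1-p)\bigl(\chi(X^--t)-\chi(X-t)\bigr)\Bigr].
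\]
The first term vanishes unless $t-1<X<t+1$, and then $0\le p-\frac12\le Z_m\le2^{1-t}$ by \eqref{eq:bias}. The second vanishes unless $X>t$ and $X^-<t+1$. In that case $X<t+2$, and $X-X^-\le\log(L_m/(L_m-1))\le2^{1-t}$. As $\chi$ is Lipschitz,
\[
|r_m(j)|\le K2^{-j}\bigl[\Phi_m(t+2)-\Phi_m(t-1)\bigr].
\]
Let $l\ge C+|s|+2$ be a fixed integer, with $C$ from Theorem~\ref{thm:sandwich}. For $j\ge l$, that theorem bounds the bracket by $P(\Theta+T_{j-l}\le m<\Theta+T_{j+l})$. Finally,
\[
\sum_mx_2^mP(\Theta+T_{j-l}\le m<\Theta+T_{j+l})=E[x_2^\Theta]\,\gamma(x_2)^{j-l}\sum_{i\ge0}x_2^iP(T_{2l}>i)\le K\gamma(x_2)^j .
\]
\end{IEEEproof}

Choose $j_0$ so that Lemma~\ref{lem:r} holds for $j\ge j_0$. In terms of the power series $\hat d(j)=\sum_md_m(j)\xi^m$ and $\hat r(j)=\sum_mr_m(j)\xi^m$, equation \eqref{eq:pascal} reads
\[
\hat d(j)=\gamma(\xi)\bigl(\hat d(j-1)+2\hat r(j)\bigr),\qquad j>j_0 .
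\]
Put $w_m(j_0)=d_m(j_0)+2r_m(j_0+1)$, and $w_m(i)=2r_m(i+1)$ for $i>j_0$. Iterating and comparing coefficients, we find for $k>j_0$
\begin{equation}\label{eq:duhamel}
d_n(k)=\sum_{i=j_0}^{k-1}\sum_{m\ge0}w_m(i)\,P(T_{k-i}=n-m).
\end{equation}
By Lemma~\ref{lem:r} and the choice of $x_1,x_2$,
\begin{equation}\label{eq:dom}
\sum_{m\ge0}|w_m(i)|\,x_2^m\,\gamma(x_1)^{-i}\le K(3/4)^i .
\end{equation}
In particular, the following series converges absolutely, and summing \eqref{eq:duhamel} against $x^n$ gives the second equality:
\begin{equation}\label{eq:Feta}
F^\eta(s):=\beta\sum_{i\ge j_0}\sum_{m\ge0}w_m(i)\,x^mg^{-i}=\beta\lim_{j\to\infty}g^{-j}\sum_{m\ge0}x^md_m(j).
\end{equation}

\subsection{Passage to the limit}

We use exponential tilting, as in the method of Bahadur and Rao \cite{BR}. Let $\beta_n=k/n\to\beta$, and put $\xi_n=2(1-\beta_n)$, which lies in $[x_1,x_2]$ for large $n$. From $P(T_k=n)=\binom{n-1}{k-1}2^{-n}$ we get, for fixed $i$ and $m$,
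\[
q_n(i,m):=\frac{P(T_{k-i}=n-m)}{P(T_k=n)}\longrightarrow x^mg^{-i}.
\]
To dominate this ratio, apply \eqref{eq:tilt} with $\beta_n$ in place of $\beta$:
\[
q_n(i,m)=\xi_n^m\,\gamma(\xi_n)^{-i}\,\frac{P_{\beta_n}(T_{k-i}=n-m)}{P_{\beta_n}(T_k=n)} .
\]
The denominator equals $\beta_nP_{\beta_n}(S_n=k)$, which is at least $c/\sqrt k$ by Stirling's formula. The numerator vanishes unless $n-m\ge k-i$. It then equals $\beta_nP_{\beta_n}(S_{n-m-1}=k-i-1)$, which is at most $K/\sqrt{n-m}\le K/\sqrt{k-i}$. Since $k/(k-i)\le i+1$ for $0\le i<k$,
\[
q_n(i,m)\le K\sqrt{i+1}\;x_2^m\,\gamma(x_1)^{-i}.
\]
By \eqref{eq:dom}, dominated convergence applies to \eqref{eq:duhamel} divided by $P(T_k=n)=\beta_nP(S_n=k)$. We obtain
\begin{equation}\label{eq:localeta}
\Phi_n^\eta(k+s)=P(S_n<k)+\bigl(F^\eta(s)+o(1)\bigr)P(S_n=k).
\end{equation}
Apply this to the pairs $(k,s+1)$ and $(k+1,s)$. Since $P(S_n=k+1)/P(S_n=k)\to g$, we get $F^\eta(s+1)=1+gF^\eta(s)$.

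Now define $F_\beta(s)=\inf_{0<\eta\le1}F^\eta(s)$. By \eqref{eq:smooth}, $F^\eta(s)\le F^{\eta'}(s+\eta)$ for all $\eta,\eta'\in(0,1]$. Hence
\[
F_\beta(s)\le F^\eta(s)\le F_\beta(s+\eta).
\]
So $F_\beta$ is finite and nondecreasing, and it satisfies \eqref{eq:functional}. Insert the bounds $\Phi_m^\eta(t-\eta)\le\Phi_m(t)\le\Phi_m^\eta(t)$ into \eqref{eq:localeta} and \eqref{eq:Feta}, and let $\eta\downarrow0$. This proves \eqref{eq:local} and \eqref{eq:series} at every continuity point of $F_\beta$.

\subsection{Strict monotonicity}

The sequence $2^{-S_n}L_n$ is nonincreasing. Its limit is
\[
\Lambda=L_0-\sum_{n:\,B_{n+1}=0}2^{-S_n}(L_n-L_{n+1}).
\]
Therefore $L_0-\Gamma\le\Lambda\le L_0$, where
\[
\Gamma:=\sum_{n:\,B_{n+1}=0}2^{-S_n}=\sum_{j\ge0}2^{-j}(T_{j+1}-T_j-1)
\]
has finite mean under $P_\beta$.

\begin{Lemma}\label{lem:incr}
If $s<s'$ are continuity points of $F_\beta$, then $F_\beta(s')-F_\beta(s)\ge\beta\,P_\beta(2^s<\Lambda<2^{s'})$.
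\end{Lemma}
\begin{IEEEproof}
By \eqref{eq:series}, the left side equals $\beta\lim_jg^{-j}\sum_mx^m\tP(s\le X_m-j<s')$. Keep only the paths with $T_j=m$, and use $\tP(A)\ge E[I_m;A]$ together with \eqref{eq:tilt}. This gives the lower bound
\[
\beta\liminf_{j\to\infty}E_\beta\bigl[I_{T_j};\ s\le X_{T_j}-j<s'\bigr].
\]
On $\{\Lambda>0\}$ we have $X_{T_j}-j\to\log\Lambda$ and $I_{T_j}\to1$ almost surely, so Fatou's lemma applies.
\end{IEEEproof}

Let $0<\alpha<\alpha'<L_0$. Take $k$ plus steps, and then take minus steps until $L_n$ first falls below $2^k\alpha'$. This does happen, because repeated minus steps drive $Z_n$ to 1 by \eqref{eq:Z}. At that moment $L_n\ge2^k\alpha'-1$. Given this initial path,
\[
\alpha'-2^{-k}(1+\Gamma')\le\Lambda<\alpha',
\]
where $\Gamma'$ is a copy of $\Gamma$ formed from the later steps. Choosing $k$ large, we conclude that $P_\beta(\alpha<\Lambda<\alpha')>0$. By Lemma~\ref{lem:incr}, $F_\beta$ is strictly increasing on $(-\infty,X_0)$. By \eqref{eq:functional}, it is strictly increasing on $\mathbb R$.

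\subsection{The oscillation}

It remains to show that $F_{1/2}(s)-s$ is not constant. Let $V_k$ be the channel obtained from $W$ by $k$ plus steps.

\begin{Lemma}\label{lem:double}
Fix a finite sequence of steps, and let $V_k'$ be the result of applying it to $V_k$. Then $Z((V_k')^-)/Z(V_k')\to2$ as $k\to\infty$.
\end{Lemma}
\begin{IEEEproof}
For any channel with $Z>0$ put $\theta=(E\sqrt\zeta)^2/E\zeta\le1$. By \eqref{eq:zeta},
\[
\zeta_1+\zeta_2-\sqrt{\zeta_1\zeta_2}\le\max\{\zeta_1,\zeta_2\}\le\zeta^-\le\zeta_1+\zeta_2 .
\]
Hence $2-\theta\le Z^-/Z\le2$ and $\theta^-\le4\theta$. Also
\[
E\sqrt{\zeta^+}=E\Bigl[\sqrt{\zeta_1\zeta_2}\;\frac{\sqrt{1+\Delta_1\Delta_2}+\sqrt{1-\Delta_1\Delta_2}}2\Bigr]\le(E\sqrt\zeta)^2 ,
\]
so $\theta^+\le\theta^2$. If $\theta(W)=1$, then $\zeta$ is a constant in $(0,1)$ and the last inequality is strict. Thus $\theta(W^+)<1$ in all cases. It follows that $\theta(V_k)\to0$, and then $\theta(V_k')\to0$.
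\end{IEEEproof}

Suppose that $F_{1/2}(s)-s$ is constant. By Lemma~\ref{lem:incr}, $P(\Lambda\in J)\le K|J|$ for every open interval $J\subset(L_0/2,2L_0)$.

Condition on the first $k$ steps being plus steps, an event of probability $2^{-k}$. Then $2^k(L_0-\Lambda)$ has the law of
\[
\Gamma_k:=\sum_{n:\,B_{n+1}=0}2^{-S_n}\bigl(L^{(k)}_n-L^{(k)}_{n+1}\bigr),
\]
where $L^{(k)}$ is the process started from $V_k$. Each difference in this sum lies in $[0,1]$ and tends to 1 as $k\to\infty$, by Lemma~\ref{lem:double}. So $\Gamma_k\to\Gamma$ almost surely. For every bounded open interval $J$, Fatou's lemma gives
\[
P(\Gamma\in J)\le\liminf_kP(\Gamma_k\in J)\le\liminf_k2^kP(\Lambda\in L_0-2^{-k}J)\le K|J| .
\]
Hence $\Gamma$ has a density, and its characteristic function vanishes at infinity.

We contradict this by the argument that Erd\H os used for Bernoulli convolutions \cite{Erdos}. The variables $T_{j+1}-T_j-1$ are independent, with generating function $1/(2-\xi)$. So for every integer $k\ge0$,
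\[
E\bigl[e^{2\pi\mathrm i2^k\Gamma}\bigr]=\prod_{l\ge1}\frac1{2-e^{2\pi\mathrm i2^{-l}}} .
\]
The product converges to a nonzero number that does not depend on $k$. This contradiction completes the proof of Theorem~\ref{thm:local}.

\section{Open problems}\label{sec:open}

For rates so close to capacity that $y(n,R)/n$ is at most $\beta^*+o(1)$, we have found the exponent only within a constant factor, and only in terms of the sequence $\{a_m\}$. The leading constant is also undetermined at the other extreme, $R=N^{-1+o(1)}$. A sharp constant near capacity would seem to require the exact asymptotics of $a_m$. We have not determined $\lambda$, nor shown that the $\limsup$ in \eqref{eq:Theta} is a limit. If it is, then so is the $\liminf$ in Corollary~\ref{cor:md}.

When $P_e$ is only polynomially small in $N$, the factor $N$ lost in \eqref{eq:quantile} matters, and Theorem~\ref{thm:all} does not give the order of $\log(1/P_e)$. Progress there calls for an understanding of the correlations between the bit decisions.

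Finally, one may ask for the analogue of Theorem~\ref{thm:fixed} under ML decoding, where our bounds on the exponent differ by a factor of 2, and for polarizing kernels larger than $2\times2$.

\begin{thebibliography}{99}

\bibitem{Arikan} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, pp.~3051--3073, 2009.

\bibitem{AT} E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{RU} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.

\bibitem{HAU} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1304.4778.

\bibitem{MHU} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016; arXiv:1501.02444.

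\bibitem{WLVG} H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys, ``Sub-4.7 scaling exponent of polar codes,'' arXiv:2204.11683, 2022.

\bibitem{HMTU} S.~H. Hassani, R.~Mori, T.~Tanaka, and R.~Urbanke, ``Rate-dependent analysis of the asymptotic behavior of channel polarization,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1110.0194.

\bibitem{GX} V.~Guruswami and P.~Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1304.4321.

\bibitem{WD} H.-P. Wang and I.~Duursma, ``Polar code moderate deviation: Recovering the scaling exponent,'' arXiv:1806.02405, 2018.

\bibitem{Wang} H.-P. Wang, ``Complexity and second moment of the mathematical theory of communication,'' Ph.D. dissertation, Univ. of Illinois Urbana-Champaign, 2021; arXiv:2107.06420.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley, 1971.

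\bibitem{BR} R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~1015--1027, 1960.

\bibitem{Erdos} P.~Erd\H os, ``On a family of symmetric Bernoulli convolutions,'' \emph{Amer. J. Math.}, vol.~61, pp.~974--976, 1939.

\end{thebibliography}

\end{document}
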